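\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Conlon--Fox--Sudakov bound\\ for hypergraph Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_3(s,n)$ be the least $N$ for which any red-blue coloring of the
triples of $N$ points has $s$ points spanning only red triples or $n$
points spanning only blue triples. We give a short, self-contained
proof that, for all $s,n\geq 4$,
$$r_3(s,n)\leq \binom{s+n-4}{s-3}^{\binom{s+n-4}{s-2}}.$$
This implies the upper bound of Conlon, Fox and Sudakov, including its
leading constant. The proof needs no on-line Ramsey game. It uses only
the pigeonhole principle and Pascal's identity.
\end{abstract}

\section{Introduction}

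Ramsey's theorem \cite{R30} guarantees large monochromatic sets in any
coloring of the $k$-tuples of a sufficiently large set with boundedly
many colors. How large the ground set has to be is an old and difficult
question.

Given a red-blue coloring of $k$-tuples, call a set \emph{red} if it
contains no blue $k$-tuple, and \emph{blue} if it contains no red one.
The \emph{Ramsey number} $r_k(s,n)$ is the smallest size of a ground set
that forces a red $s$-set or a blue $n$-set. For graphs, Erd\H{o}s and
Szekeres \cite{ES35} obtained $r_2(s,n)\leq\binom{s+n-2}{s-1}$ by
repeatedly passing to a large monochromatic neighborhood of a vertex.

For triples, a reduction to the graph case due to Erd\H{o}s and Rado
\cite{ER52} gives $\log r_3(s,n)=O(n^{2s-4})$ when $s$ is fixed. Conlon,
Fox and Sudakov \cite[Theorem 1.2]{CFS10} halved the power of $n$ in
this estimate.

\begin{theorem}[Conlon, Fox and Sudakov]\label{main}
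If $s\geq 4$ is fixed and $n\to\infty$, then
$$\log r_3(s,n)\leq\Big(\frac{s-3}{(s-2)!}+o(1)\Big)n^{s-2}\log n.$$
\end{theorem}

Their paper also gives lower bounds for $r_3(s,n)$ and for the
three-color Ramsey number. Those come from separate constructions and
are not treated here.

The proof of Theorem \ref{main} in \cite{CFS10} goes through a
two-player game, the vertex on-line Ramsey game. Gasarch, Parrish and
Sinai \cite{GPS12} gave an exposition of the argument in the diagonal
case. Mubayi and Suk \cite{MS20} and Fox and He \cite{FH21} adapted it
to other hypergraphs, and Dob\'ak and Mulrenin \cite{DM26} recently found
a different way to pass from the game to Ramsey numbers. We know of no
earlier proof of Theorem \ref{main} that avoids the game. Here we deduce
it from the following explicit bound, which has a direct proof in the
style of Erd\H{o}s and Szekeres.

\begin{theorem}\label{explicit}
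Let $s,n\geq 4$, and put $m=\binom{s+n-4}{s-2}$ and
$q=\binom{s+n-4}{s-3}$. Then
$$r_3(s,n)\leq q^m.$$
\end{theorem}

For instance, $r_3(4,n)\leq n^{\binom n2}$.

Section \ref{upper} contains the proofs of both theorems. In Section
\ref{remarks} we explain how the argument relates to the original one
and extend it to more colors. Logarithms are natural unless a base is
shown, and $\binom{t}{-1}=0$ for all $t\geq 0$.

\section{Bounding $r_3(s,n)$}\label{upper}

We begin by recalling what the earlier proofs have to do. Erd\H{o}s and
Rado select vertices one at a time from a shrinking pool. For each pair
of selected vertices, they discard up to half of the pool, so that the
pair forms triples of a single color with all the vertices that remain.
This colors the pairs of selected vertices, and they apply the graph
Ramsey theorem to that coloring.

Conlon, Fox and Sudakov add two ingredients. The first is a strategy,
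indexed by binary strings, which decides which pairs are worth coloring.
Alone, it gives $\log r_3(s,n)=O(n^{s-1})$. The second is a biased rule
for shrinking the pool, which makes red pairs expensive and blue pairs
cheap. They bound the numbers of vertices, of red pairs and of all pairs
that the strategy uses, prove a theorem converting these counts into a
bound on $r_3(s,n)$, and optimize the bias.

We will instead color the pairs \emph{inside the pool}, and forget each
vertex as soon as it has been selected. At the start, all pairs lie in
one color class. At each step we choose a vertex, pass to its largest
monochromatic neighborhood, and split the color class just used into
two. The only information kept about a class is a pair of integers,
which we now define.

Fix a red-blue coloring of the triples of a set $V$. For integers
$a,b\geq 0$, say that a graph on a subset of $V$ has \emph{type $(a,b)$}
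if none of its cliques is a red set of size $a+2$ or a blue set of size
$b+2$. A set of size two contains no triples, so it is both red and
blue. Hence a graph of type $(a,b)$ can have an edge only if
$a,b\geq 1$.

\begin{lemma}\label{split}
Let $G$ have type $(a,b)$ with $a,b\geq 1$, and let $U$ be the set of
neighbors of a vertex $v$ in $G$. Then the induced graph $G[U]$ is the
union of a graph of type $(a-1,b)$ and a graph of type $(a,b-1)$.
\end{lemma}

\begin{proof}
Put an edge $xy$ of $G[U]$ in the first graph if $\{v,x,y\}$ is red, and
in the second if it is blue. If a clique of the first graph were a red
set of size $a+1$, then adding $v$ would give a clique of $G$ which is a
red set of size $a+2$. So the first graph has type $(a-1,b)$. The same
reasoning with blue shows that the second has type $(a,b-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Suppose the triples of a nonempty finite set $V$ are colored with no red
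$s$-set and no blue $n$-set. We must show that $|V|<q^m$.

We construct nonempty sets $V=V_1\supset V_2\supset\cdots$ such that the
complete graph on $V_k$ is the union of a list of $k$ graphs, some
possibly edgeless, with types $(a_1,b_1),\dots,(a_k,b_k)$ satisfying
\begin{equation}\label{sums}
\sum_{i=1}^k\binom{a_i+b_i}{a_i}=m
\qquad\text{and}\qquad
\sum_{i=1}^k\binom{a_i+b_i}{a_i-1}=q.
\end{equation}
For $k=1$, take the complete graph on $V$, which has type $(s-2,n-2)$.

Suppose that $V_k$ and its list have been constructed and that
$|V_k|\geq 2$. A graph with an edge has $a_i\geq 1$, so it contributes
at least $1$ to the second sum in (\ref{sums}). Thus at most $q$ graphs
in the list have an edge. Choose any $v\in V_k$. By the pigeonhole
principle, $v$ has at least $(|V_k|-1)/q>0$ neighbors in some graph $G$
of the list. Let $V_{k+1}$ be the set of these neighbors, and let
$(a,b)$ be the listed type of $G$. As $G$ has an edge, $a,b\geq 1$.

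Restrict every graph in the list to $V_{k+1}$, keeping its type. Then
replace $G[V_{k+1}]$ by the two graphs of types $(a-1,b)$ and $(a,b-1)$
given by Lemma \ref{split}. The resulting $k+1$ graphs cover all pairs
in $V_{k+1}$. Both sums in (\ref{sums}) are unchanged, since Pascal's
identity gives
$$\binom{a+b}{a-j}=\binom{(a-1)+b}{(a-1)-j}+\binom{a+(b-1)}{a-j}
\qquad\text{for } j=0,1.$$

Every term of the first sum in (\ref{sums}) is at least $1$, so
$k\leq m$ throughout. The construction therefore ends with $|V_k|=1$ for
some $k\leq m$. Since $|V_i|\leq 1+q|V_{i+1}|$ for all $i<k$, and
$q\geq 2$, we conclude that
\[|V|\leq 1+q+\dots+q^{m-1}<q^m.\qedhere\]
\end{proof}

Theorem \ref{main} follows by fixing $s$ in the next estimate, which is
\cite[Corollary 2.3]{CFS10} with $22$ in place of $64$.

\begin{corollary}\label{uniform}
For all $4\leq s\leq n$,
$$\log r_3(s,n)\leq\frac{s-3}{(s-2)!}\,(s+n)^{s-2}\log(22n/s).$$
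\end{corollary}

\begin{proof}
Theorem \ref{explicit} gives $\log r_3(s,n)\leq m\log q$, and
$m\leq (s+n)^{s-2}/(s-2)!$. Using $\binom tj\leq(et/j)^j$ together with
$s+n-4\leq 2n$ and $s-3\geq s/4$, we also have
$q\leq(8en/s)^{s-3}\leq(22n/s)^{s-3}$.
\end{proof}

When $s=n$, both $m$ and $q$ are at most $4^n$, so Theorem
\ref{explicit} gives $\log_2 r_3(n,n)\leq 2n4^n$. Thus we also recover
the diagonal bound $\log_2\log_2 r_3(n,n)\leq(2+o(1))n$ of
\cite[Theorem 2.4]{CFS10}.

\section{Further remarks}\label{remarks}

\subsection{Relation to earlier arguments}

The individual moves in the proof are classical. Passing to a largest
monochromatic neighborhood and counting with Pascal's identity go back
to Erd\H{o}s and Szekeres \cite{ES35}, and the version with many colors
appears in Greenwood and Gleason \cite{GG55}. Classifying a pair $xy$ by
the color of $\{v,x,y\}$ is the usual induction step in Ramsey's
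theorem. There one immediately passes to a subset on which only one of
the two classes survives, which may be only logarithmically large. We
keep both classes, so each step costs a factor of about $q$ at most.

The closest earlier work is \cite{CFS10} itself. If one records the
history of our splittings, one obtains the binary tree of strings behind
the strategy in \cite[Lemma 2.2]{CFS10}, and $m$ is the bound given
there on the number of vertices. That structure is due to Conlon, Fox
and Sudakov. The simplification has two sources. First, the type of a
graph holds everything that is needed from its history, so the game, the
strings and the coloring of the selected vertices never have to be
defined. Second, at most $q$ classes are nonempty at any time. One
application of the pigeonhole principle per vertex therefore already
gives the constant in Theorem \ref{main}, with no edges to count and no
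bias to optimize.

\subsection{More colors}

Suppose that the triples receive $\ell\geq 2$ colors and that, for each
$j$, we forbid a set of size $n_j\geq 3$ which is monochromatic in color
$j$. Define types $(a_1,\dots,a_\ell)$ as before. The proof of Lemma
\ref{split} now splits $G[U]$ into $\ell$ graphs, the $j$th of which has
$a_j$ lowered by one. By the multinomial form of Pascal's identity, the
sum over the list of $(a_1+\dots+a_\ell)!/(a_1!\cdots a_\ell!)$ stays
equal to
$$M=\frac{(n_1+\dots+n_\ell-2\ell)!}{(n_1-2)!\cdots(n_\ell-2)!}.$$
The list grows at every step and never has more than $M$ members. We may
therefore use $M$ in place of both $m$ and $q$, and the $\ell$-color
Ramsey number satisfies $r_3(n_1,\dots,n_\ell)\leq M^M$.

\end{document}
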